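\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\Oh}{\mathcal{O}}
\newcommand{\om}[1]{{}^{\omega}#1}
\newcommand{\eps}{\varepsilon}
\newcommand{\wn}{\mathsf{wn}}
\newcommand{\cl}{\mathsf{cl}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\la}{\mathtt{a}}
\newcommand{\lb}{\mathtt{b}}
\newcommand{\lc}{\mathtt{c}}
\newcommand{\mis}{\vartriangleleft}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}

\begin{document}

\title{\bf Merging and splitting Wheeler languages}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Wheeler automata give a common description of the compressed indexes based on the Burrows-Wheeler transform. However, the union of two Wheeler languages need not be Wheeler, so two indexes cannot always be merged into one. The first part of this paper solves the merging problem left open by Egidi, Louza and Manzini. Given two Wheeler automata with $n$ states over $\sigma$ letters, we decide in $\Oh(\sigma n)$ time whether the union of their languages is Wheeler, without assuming that their orders are compatible. The second part determines what repeated merging can produce. Call \emph{Wheeler number} of a language the least number of Wheeler languages whose union it is. We characterize the regular languages with finite Wheeler number by forbidden patterns, and show that recognizing them is NL-complete from a DFA and PSPACE-complete from an NFA. We then prove that the Wheeler number is computable: an optimal decomposition of exponential size always exists when the number is finite, and deciding from a DFA whether it is at most $k$ is NEXPTIME-complete.
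\end{abstract}

\section{Introduction}

Large compressed indexes are often built, and kept up to date, by merging smaller ones. Gagie, Manzini and Sir\'en~\cite{GMS} showed that the FM-index, the XBWT and succinct de Bruijn graphs are instances of a single structure, the \emph{Wheeler graph}, so one would like a single theory of merging for all of them. Egidi, Louza and Manzini~\cite{ELM} began such a theory. They argued that the object to be merged is the language recognized by the graph, and asked for an algorithm that builds a Wheeler automaton for the union of two Wheeler languages, or reports that there is none. Their own algorithms are guaranteed to succeed only when the union graph has an order compatible with the two input orders. The root of the difficulty is that Wheeler languages are not closed under union~\cite{ADPP21}. For example, $\la\lc^*\la$ and $\lb\lc^*\lb$ are Wheeler, but for $\la,\lb<\lc$ their union is not.

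The first part of the paper removes the compatibility assumption. Any $t$ Wheeler automata with $n$ states in total can be merged into one Wheeler graph with at most $2n+\sigma$ states, provided that its edges carry colors recording which inputs may use them, much as in a colored de Bruijn graph. Using this graph we decide in $\Oh(8^t\sigma n)$ time whether the union language is Wheeler. For two automata over a constant alphabet this is linear time, whereas the test for an arbitrary DFA takes quadratic time, which is essentially optimal under SETH~\cite{BCKKPP}.

When the answer is negative, the union has to be stored as several indexes, or as one index with several colors. The second part, which contains our main results, asks which regular languages can be stored in this way and how many indexes they need. We call this quantity the \emph{Wheeler number}. Neither question is obviously decidable, because nothing bounds in advance the size of the automata in a decomposition. We show that the Wheeler number is finite exactly when the minimum DFA avoids a few explicit patterns, and that this can be tested in nondeterministic logarithmic space, hence in polynomial time (Theorems~\ref{t:char} and~\ref{t:nl}). The same method characterizes the Boolean combinations of Wheeler languages. We then show that an optimal decomposition can always be found among automata of exponential size, and that computing the Wheeler number, as a decision problem, is NEXPTIME-complete (Theorem~\ref{t:number}).

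Earlier work settles the case of a single index. Wheeler number one is decidable in polynomial time from a DFA~\cite{ADPP21,BCKKPP} and is PSPACE-complete from an NFA~\cite{DMP}. The co-lex width~\cite{CDPP} is a different measure of distance from the Wheeler class; unlike the Wheeler number, it is finite for every regular language. Our basic tool, which we call a frame, is a complete Wheeler automaton of the kind studied by Castiglione and Restivo~\cite{CR}. Connections between Wheeler and strictly locally testable languages appear in~\cite{ADPP21,UW}. Our characterization is modeled on the one for locally testable languages~\cite{BS,McN,KMM} and uses Simon's theorem on graphs. The new ingredient is that a Wheeler automaton can carry one bit of information through an arbitrarily long periodic factor, namely the side from which the period was entered.

We know of no previous decidability result for unions of two or more Wheeler languages. Three points remain open. Our merging algorithm uses a linear number of words rather than succinct space, our lower bounds use alphabets that grow with the input, and for fixed $k\ge2$ we do not determine the exact complexity of testing whether the Wheeler number is at most $k$.

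\section{Background and notation}

Let $\Sigma$ be an ordered alphabet of size $\sigma$. We use finite words and left-infinite words such as $\om e=\cdots eee$, where $e\ne\eps$. Two words $u,v$ have a \emph{mismatch} if neither is a suffix of the other. Then $u=u'as$ and $v=v'bs$ for letters $a\ne b$, and we write $u\mis v$ if $a<b$. In the co-lexicographic order, $u\prec v$ iff $u\mis v$ or $u$ is a proper suffix of $v$. Appending the same finite word to two words preserves their order. A finite word lies either \emph{below} or \emph{above} $\om e$; we call this its \emph{side}. The words $u$ and $ue$ are on the same side of $\om e$.

\begin{lemma}\label{l:words}
Let $e,g$ be nonempty words.
\begin{enumerate}
\item[(a)] If $\om e$ and $\om g$ agree on their last $|e|+|g|$ letters, then they are equal, and $e,g$ are powers of a common word.
\item[(b)] Either $e,g$ are powers of a common word, or $eg$ has a mismatch with $\om e$.
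\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) is the theorem of Fine and Wilf~\cite{Lothaire}. If $eg$ is a suffix of $\om e$, then $\om e\,g=\om e$. Hence $\om e=\om g$, and (b) follows from (a).
\end{proof}

All DFAs are complete and have initial state $q_0$. We write $pw$ for the state reached from $p$ by $w$, and say that $w$ \emph{fixes} $p$ if $pw=p$. The \emph{residual} $L_p$ is the language accepted from $p$, and the residual of a word $w$ is $L_{q_0w}$. Paths may repeat nodes, a \emph{loop} is a closed path, and a \emph{component} is a strongly connected component. A component is a \emph{simple cycle} if each of its nodes has exactly one outgoing edge inside it.

\subsection{Wheeler automata}

We use the definition of~\cite{ELM}. A \emph{Wheeler automaton} is an NFA without $\eps$-transitions in which every state lies on an accepting path and only the start state has in-degree zero. Its states are totally ordered, with the start state first, so that any two edges $(u,v,a)$ and $(u',v',a')$ satisfy
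\begin{equation}\label{e:wheeler}
a<a'\Longrightarrow v<v',\qquad (a=a')\wedge(u<u')\Longrightarrow v\le v'.
\end{equation}
A language is \emph{Wheeler} if it is empty or is recognized by a Wheeler automaton. Finite languages are Wheeler. So are the \emph{local} languages, which are defined by the allowed first letters, last letters and pairs of consecutive letters: use one state per letter, plus the start state.

\begin{definition}
The \emph{Wheeler number} $\wn(L)$ is the least $k\ge1$ such that $L$ is the union of $k$ Wheeler languages, and is $\infty$ if there is no such $k$.
\end{definition}

\subsection{Frames}

\begin{definition}
A \emph{frame} $\C$ is a partition of $\Sigma^*$ into finitely many intervals of $\prec$, called \emph{classes}. Writing $u\approx v$ for words in the same class, we require that $\eps$ is alone in its class, that equivalent words have the same last letter, and that $u\approx v$ implies $ua\approx va$ for every letter $a$.
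\end{definition}

A frame is a DFA whose states are its classes. Given a set $E$ of transitions and a set $F$ of classes, let $L(\C,E,F)$ be the set of words whose path uses only transitions of $E$ and ends in $F$. We say that this language is \emph{over} $\C$. The classes, in their natural order, satisfy~\eqref{e:wheeler}. Deleting the transitions outside $E$ and the useless states therefore shows that every language over a frame is Wheeler. The common refinement of two frames is a frame, and a language over $\C$ is also over every frame refining $\C$.

\begin{lemma}\label{l:tail}
For every frame and every $e\ne\eps$ there is an $N$ such that all words that end with $e^N$ and lie on the same side of $\om e$ are equivalent.
\end{lemma}

\begin{proof}
Take the largest class containing a word $v$ below $\om e$, and let $N|e|>|v|$. Every word ending with $e^N$ is larger than $v$. If it is also below $\om e$, it is in the class of $v$ by maximality. For the other side, take the smallest class containing a word above $\om e$, if there is one, and argue symmetrically.
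\end{proof}

We need a family of explicit frames. For $d\ge1$ let $\B_d$ consist of the finite words of length at most $d$ and of the words $\om z\,s$ with $1\le|z|\le d$ and $|s|\le d$. Let $\C_d$ be the partition in which $u\approx v$ iff $u\prec\beta\Leftrightarrow v\prec\beta$ for all $\beta\in\B_d$. Call a word $y$ \emph{synchronizing} if all words ending with $y$ are equivalent in $\C_d$.

\begin{lemma}\label{l:Cd}
The partition $\C_d$ has the following properties.
\begin{enumerate}
\item[(a)] Two distinct equivalent words have a common suffix of length $d$.
\item[(b)] $\C_d$ is a frame with $(\sigma+1)^{\Oh(d)}$ classes, and can be built in $(\sigma+1)^{\Oh(d)}$ time.
\item[(c)] If two words of length at least $j$ are equivalent in $\C_{d+j}$, the last $j$ transitions of their paths in $\C_d$ coincide.
\item[(d)] If $|y|>d$ and $y$ is not synchronizing, then $y$ without its last $d$ letters has a period at most $d$.
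\item[(e)] If $1\le|z|\le d$ and $v$ ends with $z^i$, where $i|z|\ge3d$, then $v\approx vz$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Suppose $u\prec v$ have no such suffix, and let $\beta$ be the suffix of $v$ of length $\min(d,|v|)$. Then $u\prec\beta\preceq v$, so $\beta$ separates them.

(b) The classes are intervals, and by (a) they determine the last letter. If $\beta=\beta'b\in\B_d$ then $\beta'\in\B_d$, and $ua\prec\beta$ iff $a<b$, or $a=b$ and $u\prec\beta'$. Thus the class of $u$ determines the class of $ua$, and this rule lets us generate all classes starting from $\eps$.

(c) By (a) the two words are $us$ and $vs$ with $|s|=j$. Since $\beta\in\B_d$ implies $\beta s\in\B_{d+j}$, the words $u$ and $v$ are equivalent in $\C_d$.

(d) If $\beta\in\B_d$ separates two words ending with $y$, then $y$ is a suffix of $\beta$. As $|y|>d$, the word $\beta$ has the form $\om z\,s$.

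(e) A word $\beta\in\B_d$ separating $v$ from $vz$ would end with $z^i$. By Lemma~\ref{l:words}(a), applied after deleting the last $d$ letters, $\beta=\om z$. But $v$ and $vz$ are on the same side of $\om z$.
\end{proof}

\begin{lemma}\label{l:pump}
Consider a DFA with $n$ states, and let $d\ge n^j$. Let $w_1,\dots,w_j$ be equivalent in $\C_d$ and not all equal. Then there are words $e\ne\eps$ and $s$ such that $w_i=w_i's$ for all $i$, each $w_i'$ ends with $e$, the word $e$ fixes each state $q_0w'_i$, and all the $w_i'$ are on the same side of $\om e$.
\end{lemma}

\begin{proof}
The words have a common suffix of length $d$. Deleting their last $0,1,\dots,d$ letters gives $d+1$ tuples of $j$ states, two of which coincide. This yields $e$ and $s$, with $|es|\le d$. The $w_i$ are not separated by $\om e\,s\in\B_d$, so the $w_i'$ are not separated by $\om e$.
\end{proof}

\section{Merging Wheeler automata}

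For $t=2$ the following is Problem~1 of~\cite{ELM}.

\begin{problem}
Given Wheeler automata $\A_1,\dots,\A_t$ with their orders, build a Wheeler automaton for the union of their languages, or report that none exists.
\end{problem}

Let $n$ be the total number of states. We assume that every letter labels some edge, so $\sigma\le n$. By~\eqref{e:wheeler} there are at most $2n$ edges with each label.

\subsection{Phase 1: Building a common frame}

Consider one input automaton, with states $1,\dots,n_0$. Comparing pairs lexicographically, and letting $(u,v,b)$ range over the edges, define
\begin{align*}
\mathsf{first}(a,i)&=\min\bigl(\{v:(b,u)\ge(a,i)\}\cup\{n_0+1\}\bigr),\\
\mathsf{last}(a,i)&=\max\bigl(\{v:(b,u)\le(a,i)\}\cup\{1\}\bigr).
\end{align*}
Set $l(\eps)=r(\eps)=1$, $l(wa)=\mathsf{first}(a,l(w))$ and $r(wa)=\mathsf{last}(a,r(w))$. This is the usual backward search~\cite{GMS}, continued even after it has failed. Both $\mathsf{first}$ and $\mathsf{last}$ are nondecreasing in the pair $(a,i)$. By induction, $l$ and $r$ are nondecreasing in the co-lexicographic order on all of $\Sigma^*$.

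If $w$ reaches some state, then it reaches exactly the states in $[l(w),r(w)]$. Indeed, assume this for $w$, and let $v$ and $v'$ be the smallest and largest states reached by $wa$. By~\eqref{e:wheeler}, an edge with a label larger than $a$, or with label $a$ and source larger than $r(w)$, has target at least $v$. Hence $l(wa)=v$, and symmetrically $r(wa)=v'$. A state strictly between $v$ and $v'$ has an incoming edge, which by~\eqref{e:wheeler} has label $a$ and source in $[l(w),r(w)]$.

\begin{lemma}\label{l:frame}
In $\Oh(t\sigma n)$ time we can build a frame $\C$ with at most $2n+\sigma$ classes, and sets $E_i,F_i$ such that $\A_i$ recognizes $L(\C,E_i,F_i)$ for $i=1,\dots,t$.
\end{lemma}

\begin{proof}
The \emph{signature} of $w$ consists of the rank of its last letter (zero for $\eps$) and the values $l_i(w),r_i(w)$ for all $t$ automata. Every coordinate is nondecreasing in $w$, and the signature of $w$ determines that of $wa$. So the words with equal signatures form the classes of a frame. The sum of the coordinates increases strictly from each class to the next, which gives the bound $2n+\sigma$.

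Put a transition with label $a$ in $E_i$ if, for its source class, some $a$-edge of $\A_i$ leaves $[l_i,r_i]$. Put a class in $F_i$ if $[l_i,r_i]$ contains an accepting state. By induction, $w$ uses only transitions of $E_i$ iff it reaches a state of $\A_i$. The claim on the languages follows.

Tables for $\mathsf{first}$, $\mathsf{last}$ and the two interval tests take $\Oh(\sigma n)$ time. We then explore the frame from $\eps$, spending $\Oh(t)$ time per transition and identifying each class by the sum of its signature.
\end{proof}

We view $i$ as a color given to the transitions in $E_i$. Lemma~\ref{l:frame} shows that \emph{a language is Wheeler iff it is over some frame}, and that finitely many Wheeler languages are always over a common frame. We use these facts freely from now on.

\subsection{Phase 2: Finding conflicting states}

Given a DFA, call two states \emph{conflicting} if their residuals are nonempty and different. The next criterion is a variant of those in~\cite{ADPP21,BCKKPP}. We prove it because we apply it to a DFA that is not minimum.

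\begin{lemma}\label{l:criterion}
The language $L$ of a DFA with $n'$ states is not Wheeler iff, for some $e\ne\eps$, two words on the same side of $\om e$ reach conflicting states that are both fixed by $e$. If $L$ is Wheeler, it is over $\C_d$ for $d=(n')^2$.
\end{lemma}

\begin{proof}
If $L$ is over a frame, two equivalent words cannot reach conflicting states. If $u,u'$ and $e$ are as in the statement, Lemma~\ref{l:tail} gives $ue^N\approx u'e^N$, a contradiction.

Suppose that there are no such words and that $L\ne\emptyset$. Prefixes obtained by deleting a common suffix from two words that reach conflicting states also reach conflicting states. So, by Lemma~\ref{l:pump}, words equivalent in $\C_d$ never reach conflicting states. Let $E$ and $F$ be the transitions and final classes used by the words of $L$. By induction, a word using only transitions of $E$ has a nonempty residual. If it ends in $F$, it has the same residual as a word of $L$. Hence $L=L(\C_d,E,F)$.
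\end{proof}

From the frame of Phase~1 we build a DFA $\U$ for the union. The word $w$ reaches the state $(c,S)$, where $c$ is its class and $S$ is the set of colors $i$ such that $w$ uses only transitions of $E_i$. This state is accepting if $c\in F_i$ for some $i\in S$. We keep only the reachable states.

By Lemma~\ref{l:tail}, the two states in Lemma~\ref{l:criterion} have the same class. We therefore form the graph of all pairs $(p,q)$ of states of $\U$ with the same class, with an $a$-edge from $(p,q)$ to $(pa,qa)$. It has $\Oh(4^tn)$ nodes. A backward search in $\U$ finds the nonempty residuals. A backward search in the pair graph, from the pairs with exactly one accepting state, finds the different residuals. Let $H$ be the subgraph induced by the conflicting pairs. A loop through a conflicting pair lies entirely in $H$. Thus the union is not Wheeler iff some node $(p,q)$ of $H$ has a loop $e\neq\eps$ such that $p$ and $q$ are reached by words on the same side of $\om e$.

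\subsection{Phase 3: Testing the cycles}

Suppose first that a component of $H$ contains an edge and is not a simple cycle. Then some node $(p,q)$ has two loops $e,g$ with different first letters, so $\om e\ne\om g$. If $u$ and $u'$ reach $p$ and $q$, then so do $ug^N$ and $u'g^N$. For large $N$ these are on the same side of $\om e$, so the union is not Wheeler.

It remains to test the components that are simple cycles. If the condition holds at one node of a cycle, it holds at all of them, by appending letters. So fix a node $(p,q)$, let $e$ be the label of the cycle starting there, and let $c_0,c_1,\dots$ be the classes along the cycle, with indices modulo $|e|$.

Let $u$ reach $p$, and let $u_i$ be $u$ without its last $i$ letters. The class of $\eps$ is not on the cycle, so there is a least $i\ge1$ such that $u_i\notin c_{-i}$. Classes determine last letters, so $u$ and $\om e$ agree on their last $i$ letters. Let $\beta$ be $\om e$ without them. The class $c_{-i}$ contains words that share arbitrarily long suffixes with $\beta$, obtained by going around the cycle many times. Hence $u$ is below $\om e$ iff the class of $u_i$ is smaller than $c_{-i}$.

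Consider now the graph whose nodes are the pairs $(i,p')$, with $p'$ a state of $\U$ of class $c_i$, and whose edges follow the letters of the cycle. By the previous paragraph, $p$ is reached by a word below $\om e$ iff $(0,p)$ is reachable from a node $(i,p')$ such that $p'$ has a predecessor in $\U$ of class smaller than $c_{i-1}$. The same holds for $q$, and symmetrically for the upper side. We precompute the smallest and largest predecessor class of every state. Two searches, taking $\Oh(2^t|e|)$ time, then settle the cycle.

\subsection{Analysis and comparison with the state of the art}

The cycles are disjoint, so Phase~3 takes $\Oh(8^tn)$ time after the components have been computed. The rest fits in $\Oh(8^t\sigma n)$ time. If the union is Wheeler, Lemma~\ref{l:criterion} gives an explicit automaton for it. Alternatively, the minimum Wheeler DFA can be obtained from $\U$ in time polynomial in the sizes of input and output~\cite{DMP}; see also~\cite{BCPP}.

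The output can be exponentially large. Let $X_i=\{\mathtt0_i,\mathtt1_i\}$ and $X=X_1\c/dots X_r$, and consider the local languages $\la X\la'$ and $\lb X\lb'$. Their union is finite, hence Wheeler. In co-lexicographic order, the $2^{r+1}$ words of $\{\la,\lb\}X$ begin alternately with $\la$ and $\lb$, so consecutive ones reach conflicting states. They therefore lie in distinct classes of any frame for the union. By Lemma~\ref{l:frame}, a Wheeler automaton for the union has at least $2^r-\Oh(r)$ states.

For unbounded $t$ the decision is hard. Given a DNF formula on $r$ variables, identify assignments with words of $X$ and let $\lc$ be the largest letter. Take the local languages $X\lc^*\lb$ and $\mathtt g\lc^*\{\la,\lb\}$, and for each term the local language $X'\lc^*\la$, where $X'\subseteq X$ is the set of assignments satisfying it. If the formula is a tautology, the union is local. If $x$ falsifies it, then $x\lc$ and $\mathtt g\lc$ satisfy Lemma~\ref{l:criterion} in the minimum DFA, with $e=\lc$.

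\begin{theorem}\label{t:merge}
Given $t$ Wheeler automata with $n$ states in total, we can decide in $\Oh(8^t\sigma n)$ time whether the union of their languages is Wheeler, and if so construct a Wheeler automaton for it. Even for $t=2$ this automaton may need $2^{\Omega(n)}$ states. For unbounded $t$ the decision problem is coNP-hard.\qed
\end{theorem}

For $t=2$ a polynomial test can also be assembled from known results. One determinizes the inputs~\cite{ADPP20,BGPT}, takes their product, and runs the algorithm of~\cite{BCKKPP}, whose worst-case time is the number of states times the number of edges. The monotonicity that keeps our frame small is the one that underlies Wheeler determinization and intersection~\cite{ADPP20,DMP}. The linear bound comes from comparing only states of the same class.

\section{Recognizing unions of Wheeler languages}

We now reverse the question.

\begin{problem}
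Given a regular language $L$, decide whether $\wn(L)$ is finite.
\end{problem}

For a frame $\C$, write $w'\sqsubseteq w$ if $w'\approx w$ and every transition used by $w'$ is also used by $w$. Write $w'\equiv w$ if the relation holds in both directions. We say that $L$ is \emph{closed} in $\C$ if $w'\sqsubseteq w\in L$ implies $w'\in L$.

\begin{lemma}\label{l:closed}
A language has finite Wheeler number iff it is closed in some frame. It is a Boolean combination of Wheeler languages iff, for some frame, it is a union of $\equiv$-classes.
\end{lemma}

\begin{proof}
Every language over $\C$ is closed in $\C$, which gives both forward implications. Conversely, there are finitely many sets of the form $\{w':w'\sqsubseteq w\}$, and each is over $\C$. A closed language is a union of such sets. An $\equiv$-class is one such set minus a union of others.
\end{proof}

\subsection{The forbidden patterns}

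Let $\A$ be the minimum DFA of $L$, with $n$ states.

\begin{definition}\label{d:probe}
A \emph{probe} is a triple $(p,x,y)$, consisting of a state and two words, for which there are words $u,e$ such that $q_0u=p$, the word $e$ fixes each of
\[
p,\quad px,\quad py,\quad pxx,\quad pxy,\quad pyx,
\]
and either $u\prec e$, $x\mis e$, $y\mis e$, or else $e\mis u$, $e\mis x$, $e\mis y$.
\end{definition}

Informally, $x$ and $y$ interrupt a long run of copies of $e$, and resume it from the side on which $u$ started it. We consider three conditions.
\begin{enumerate}
\item[(A)] No component of $\A$ is a simple cycle whose label is a proper power.
\item[(B)] Every probe satisfies $pxx=px$ and $pxy=pyx$.
\item[(C)] Every probe satisfies $L_{px}\subseteq L_p$.
\end{enumerate}
For example, $(\la\la)^*$ violates (A). The language $\la^*\lb\la^*$ is Wheeler if $\la<\lb$. If $\lb<\la$, it violates (B) with $e=\la$ and $x=y=\lb$. For $\lb<\la$ the complement of $\la^*$ violates (C) with the same words, although it is a Boolean combination of Wheeler languages.

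\begin{lemma}\label{l:nec}
A Boolean combination of Wheeler languages satisfies (A) and (B). A finite union also satisfies (C).
\end{lemma}

\begin{proof}
Take the frame of Lemma~\ref{l:closed}. Given a probe, put $\bar u=ue^N$, $\bar x=xe^N$ and $\bar y=ye^N$. The words $\bar u$, $\bar u\bar x$ and $\bar u\bar y$ are on the same side of $\om e$, so they are equivalent for large $N$. Thus $\bar x$ and $\bar y$ are loops at the class of $\bar u$. For every $v$,
\[
\bar u\bar x\bar xv\equiv\bar u\bar xv,\qquad
\bar u\bar x\bar yv\equiv\bar u\bar y\bar xv,\qquad
\bar uv\sqsubseteq\bar u\bar xv .
\]
The added copies of $e$ do not change the states reached in $\A$. Since $\A$ is minimum, (B) follows, and so does (C) when $L$ is closed.

Suppose that $u$ reaches a simple cycle with label $z^j$, where $j\ge2$. For large $N$, the word $z$ is a loop at the class of $uz^N$. So $uz^{N+1}v\equiv uz^{N+2}v$ for every $v$. This is impossible, because $uz^{N+1}$ and $uz^{N+2}$ reach different states.
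\end{proof}

\subsection{Building a decomposition}

\begin{lemma}\label{l:counter}
Assume (A) and (B). If $z^j$ fixes $p$ for some $j\ge1$, then $z$ fixes $p$.
\end{lemma}

\begin{proof}
Suppose $pz\ne p$. We may assume that $z$ is primitive, that is, not a proper power. If the component of $p$ were a simple cycle, its label would be $z^i$ with $i\ge2$, contrary to (A). So $p$ has two loops neither of which is a prefix of the other. One of them, $g$, is not a power of $z$. By Lemma~\ref{l:words}(b), $zg$ has a mismatch with $\om z$.

Let $f$ be a positive power of $z^j$ such that $qff=qf$ for all states $q$, and put
\[
x=fgzf,\qquad y=z^{j-1}fgf .
\]
Then $px=pz$ and $pxy=p$. Both $x$ and $y$ have a mismatch with $\om z$, in the same direction as $zg$. Let $u_0$ reach $p$, and let $e$ be a power of $f$ longer than $x$ and $y$. This word fixes $p$ and every state reached by a word ending with $x$ or $y$. Hence $(p,x,y)$ is a probe with $u=u_0xy$, and $(px,x,y)$ is a probe with $u=u_0x$. By (B),
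\[
p=pxy=pxxy=pxyx=px=pz,
\]
a contradiction.
\end{proof}

\begin{lemma}\label{l:loops}
Assume (A) and (B), and let $d=n^6$. Let $x,y$ be loops of $\C_d$ at the class of $u$, and let $p=q_0u$. Then $pxx=px$ and $pxy=pyx$. If (C) holds, then also $L_{px}\subseteq L_p$.
\end{lemma}

\begin{proof}
There is nothing to prove if $x=\eps$, and if $y=\eps$ we may replace it by $x$. Apply Lemma~\ref{l:pump} to the six equivalent words $u,ux,uy,uxx,uxy,uyx$, obtaining $e$ and $s$. Write $u=u's$, $sx=x's$ and $sy=y's$. The six shortened words are
\[
u',\quad u'x',\quad u'y',\quad u'x'x',\quad u'x'y',\quad u'y'x'.
\]
It suffices to prove the three claims for $p'=q_0u'$, $x'$ and $y'$, since reading $s$ preserves equality of states and inclusion of residuals.

If $x'$ and $e$ are powers of a common word, then by Lemma~\ref{l:counter} $x'$ fixes every state fixed by $e$, and all three claims hold. If $y'$ and $e$ are powers of a common word, then $p'x'y'=p'y'x'$ for the same reason, and for the other two claims we may replace $y'$ by $x'$.

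So we may assume, by Lemma~\ref{l:words}(b), that $ex'$ and $ey'$ have mismatches with $\om e$. Since $u'$ ends with $e$, these mismatches determine the sides of $u'x'$ and $u'y'$, which equal the side of $u'$. Therefore $(p',ex',ey')$ is a probe, witnessed by $u'$ and a large power of $e$. The added copies of $e$ do not change the six states, so (B) and (C) give the claims.
\end{proof}

We use the following theorem of Simon~\cite{BS}, in the form given in~\cite[Chapter~VIII]{Eilenberg}. \emph{Let $\sim$ be an equivalence relation on the paths of a finite directed graph, relating only paths with the same endpoints and compatible with concatenation. Suppose that $xx\sim x$ and $xy\sim yx$ for all loops $x,y$ at a common node. Then any two paths with the same endpoints and the same set of edges are equivalent.}

\begin{theorem}\label{t:char}
A regular language $L$ is a Boolean combination of Wheeler languages iff it satisfies (A) and (B). It is a finite union of Wheeler languages iff it satisfies (A), (B) and (C), and in this case it is closed in $\C_d$ for $d=n^6$.
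\end{theorem}

\begin{proof}
Necessity is Lemma~\ref{l:nec}. Assume (A) and (B). For two paths of $\C_d$ with the same endpoints, starting at a class $c$ and labeled $x$ and $y$, put $x\sim y$ if $q_0ux=q_0uy$ for all $u\in c$. This relation is compatible with concatenation. By Lemma~\ref{l:loops} it satisfies the hypothesis of Simon's theorem. Hence $L$ is a union of $\equiv$-classes.

Assume also (C), and let $w'\sqsubseteq w\in L$. Consider the graph formed by the transitions of $w$. Its components form a chain, with exactly one edge from each to the next and no other edges between components. The path of $w'$ has the same endpoints as that of $w$, so it uses all these edges and visits every component. Insert in $w'$, for each component, a loop through all its edges. The resulting word $w''$ satisfies $w''\equiv w$, so $w''\in L$. By the last claim of Lemma~\ref{l:loops}, deleting a loop from a word of $L$ leaves a word of $L$. Hence $w'\in L$. Both implications now follow from Lemma~\ref{l:closed}.
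\end{proof}

\subsection{Complexity analysis}

Reachability, equivalence of states and inclusion of residuals in a DFA are decidable in NL, which is closed under complement~\cite{Imm}. So we may assume that the input is minimum. Condition (A) is decidable in NL: it fails iff two distinct states on a simple-cycle component read the same label around it.

To find a violation of (B) or (C), guess the six states of Definition~\ref{d:probe} and check that they violate the condition. It remains to guess words realizing twelve paths: one labeled $u$, three labeled $x$, two labeled $y$, and six labeled $e$. We guess the four words simultaneously from right to left, aligned at their right ends. We store the current state of each path and the status of the comparisons of $u,x,y$ with $e$. This takes logarithmic space. For an NFA, running the same algorithm on the subset automaton, generated on demand, takes polynomial space.

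For NL-hardness, take an instance of directed reachability and give its edges distinct labels. From the target, let a new letter $\#$ lead to an automaton for $(\lc\lc)^*$, where $\lc$ is also new. The language is empty if the target is unreachable, and violates (A) otherwise. For PSPACE-hardness, let an NFA recognize $K\subseteq\Sigma^*$, and consider $K\#\lc^*\cup\Sigma^*\#(\lc\lc)^*$. This language is local if $K=\Sigma^*$, and violates (A) otherwise. Universality of NFAs is PSPACE-complete~\cite{MS}.

\begin{theorem}\label{t:nl}
Deciding whether a regular language is a finite union of Wheeler languages is NL-complete if it is given by a DFA, and PSPACE-complete if it is given by an NFA. The same holds for Boolean combinations of Wheeler languages.\qed
\end{theorem}

\section{Computing the Wheeler number}

The decomposition given by Theorem~\ref{t:char} need not be optimal, and a finer frame may allow fewer colors.

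\begin{problem}
Given a DFA for $L$ and an integer $k$ in binary, decide whether $\wn(L)\le k$.
\end{problem}

We will show that refining beyond an explicit frame of exponential size never helps. By Theorem~\ref{t:nl} we may assume that $\wn(L)$ is finite. Let $\A$ be the minimum DFA, with $n$ states, and put $d=n^6$ and $\C=\C_d$. Then $L$ is closed in $\C$.

\subsection{Skeletons}

Let $P$ be the reachable part of the product of $\C$ and $\A$. A \emph{bridge} is an edge between different components of $P$. The \emph{skeleton} of a word $w\in L$ is the sequence of bridges on its path in $P$, together with the last state of the path.

\begin{lemma}\label{l:return}
Consider a path of $P$ with label $yy'$, whose states in $\A$ all lie in one component of $\A$. If $y$ is synchronizing, the part of the path labeled $y'$ lies in one component of $P$.
\end{lemma}

\begin{proof}
From the end of the path, return in $\A$ to the state where the path started, and read $y$ again. We arrive at the same state of $\A$ and the same class of $\C$ as after the first $y$.
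\end{proof}

\begin{lemma}\label{l:bridges}
Every path of $P$ has at most $\lambda=n((n+5)d+2)$ bridges.
\end{lemma}

\begin{proof}
Fewer than $n$ edges change the component of $\A$. Consider a maximal subpath that stays in one component of $\A$, and let $y$ be the longest prefix of its label that is not synchronizing. By Lemma~\ref{l:return}, there are no bridges after the first $|y|+1$ edges.

By Lemma~\ref{l:Cd}(d), $y$ without its last $d$ letters is a prefix of $zzz\cdots$ for some $z$ with $1\le|z|\le d$. By Lemma~\ref{l:Cd}(e), after a number of copies of $z$ of total length at most $4d$, the word $z$ is a loop of $\C$. Within $n$ further copies the state of $\A$ repeats, and from then on the periodic part retraces a loop of $P$. So the subpath has at most $(n+4)d+d+1$ bridges.
\end{proof}

In particular, there are at most $|P|(\sigma|P|+1)^\lambda=(\sigma+1)^{n^{\Oh(1)}}$ skeletons.

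Now let $\D$ be any frame refining $\C$, and let $P_\D$ be the reachable part of the product of $\D$ and $\A$. It projects onto $P$. For a component $Z$ of $P$, consider the subgraph of $P_\D$ induced by the states that project into $Z$. A \emph{lift} of $Z$ is a component of this subgraph with no edge leading to another of its components. Reading a path of $Z$ from a corresponding state of a lift never leaves the lift. Hence a lift projects onto all states and edges of $Z$.

\begin{lemma}\label{l:cross}
Let $h=(n^2+6)d$. Suppose that two paths of length $h$, lying in components $Z_1$ and $Z_2$ of $P$, project to the same path of $\C$. Then any lifts of $Z_1$ and $Z_2$ contain states with the same class of $\D$.
\end{lemma}

\begin{proof}
Let $y$ be the common label. For $i=1,2$, let $u_i$ reach a state of the lift of $Z_i$ that projects to the start of the $i$-th path. Then $u_1$ and $u_2$ are equivalent in $\C$. We will find a prefix $y'$ of $y$ and a word $e$ such that:
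\begin{itemize}
\item $e$ is a positive power of a nonempty word of length at most $d$;
\item for all $N$, reading $y'e^N$ from the start of the $i$-th path stays in $Z_i$.
\end{itemize}
This suffices. The words $u_1y'$ and $u_2y'$ are equivalent in $\C$ and $\om e\in\B_d$, so they are on the same side of $\om e$. By Lemma~\ref{l:tail}, $u_1y'e^N$ and $u_2y'e^N$ are equivalent in $\D$ for large $N$, and they reach states of the two lifts.

Let $y_0$ be the prefix of $y$ of length $(n^2+5)d$. Suppose that it is synchronizing. Within the next $n^2\le d$ letters, the pair of states of $\A$ on the two paths repeats. Let $y'$ end at the first of the two occurrences, and let $e$ be the word between them. By Lemma~\ref{l:return}, reading $y'e^N$ stays in $Z_i$.

Otherwise, by Lemma~\ref{l:Cd}(d), the first $(n^2+4)d$ letters of $y$ form a prefix of $zzz\cdots$, with $1\le|z|\le d$. After copies of $z$ of total length at most $4d$, the word $z$ is a loop of $\C$. Within $n^2$ further copies, the pair of states of $\A$ repeats. This gives a power $e$ of $z$ that is a loop in both $Z_1$ and $Z_2$.
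\end{proof}

\subsection{Coloring the skeletons}

For each skeleton we fix a \emph{generic word}, which depends on $\D$. Start at the initial state of $P_\D$ and treat the components $Z$ of the skeleton in order. Staying over $Z$, move to a lift of $Z$ and traverse all its edges. Then move inside the lift to a state over the tail of the next bridge, and take the bridge. In the last component, end at a state over the last state of the skeleton. The label of this path has the given skeleton, so it belongs to $L$.

Put
\[
m=(2\lambda+1)(h+1),\qquad \C'=\C_{d+2m}.
\]
For a set of words $X$, let $\cl(X)=L(\C',E,F)$, where $E$ and $F$ are the transitions and final classes of $\C'$ used by the words of $X$. This is a Wheeler language containing $X$. The frame $\C'$ does not depend on $\D$, and the next lemma shows that it can take the place of $\D$.

\begin{lemma}\label{l:main}
Let $W\subseteq L$ be a language over $\D$. Let $X$ be the set of words of $L$ whose skeleton has its generic word in $W$. Then $\cl(X)\subseteq L$.
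\end{lemma}

\begin{proof}
Let $w\in\cl(X)$. In $\C'$, the word $w$ is equivalent to a word of $X$, and each of its prefixes is equivalent to a prefix of a word of $X$. Words shorter than $d+2m$ are alone in their class of $\C'$, so we may assume $|w|\ge 2m$. Choose lengths $\ell_0<\ell_1<\dots<\ell_r=|w|$ at distance $m$ from each other, with $m\le\ell_0<2m$.

For each $j$ choose $x_j\in X$ with a prefix equivalent to the length-$\ell_j$ prefix of $w$. For $j=r$ choose it so that this prefix is all of $x_r$. Then $x_0$ begins with the first $\ell_0$ letters of $w$. For $j\ge1$, by Lemma~\ref{l:Cd}(c), the chosen prefix of $x_j$ ends with the same $2m$ transitions of $\C$ that $w$ takes in the steps $(\ell_j-2m,\ell_j]$. We align $x_j$ with $w$ accordingly.

For $j<r$, both $x_j$ and $x_{j+1}$ follow the path of $w$ in $\C$ during the steps $(\ell_j-m,\ell_j]$. By Lemma~\ref{l:bridges} and the choice of $m$, these contain $h$ consecutive steps in which neither word takes a bridge. Call them the $j$-th \emph{crossing}. During it, $x_j$ is in a component $Z_j$ of $P$, and $x_{j+1}$ is in a component $Z'_{j+1}$. The crossings occur in increasing order, so $Z'_j$ precedes or equals $Z_j$ in the skeleton of $x_j$.

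Let $g_j\in W$ be the generic word for the skeleton of $x_j$. By Lemma~\ref{l:cross}, the lift of $Z_j$ used by $g_j$ and the lift of $Z'_{j+1}$ used by $g_{j+1}$ contain states with a common class $c_j$ of $\D$.

For $0<j<r$ there is a path of $P_\D$ that goes from a state of class $c_{j-1}$ to a state of class $c_j$ and uses only edges used by $g_j$. It starts in the lift of $Z'_j$ and traverses all its edges. If $Z_j\ne Z'_j$, it then moves to the point where $g_j$ leaves this lift and follows $g_j$ to the lift of $Z_j$. It ends by traversing all edges of that lift and moving to the state of class $c_j$. For $j=0$ we use the same construction starting at the initial state, and for $j=r$ we continue to the end of $g_r$.

The projections of these $r+1$ paths to $\D$ concatenate into one path. It uses only transitions used by words of $W$, and ends in the class of $g_r\in W$. Its label $\hat w$ therefore belongs to $W\subseteq L$.

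The $j$-th piece covers all edges of the components of $P$ from $Z'_j$ to $Z_j$, and the bridges between them; the first and last pieces extend to the ends of their skeletons. So it covers every transition of $\C$ that $w$ takes between the adjacent crossings. Moreover $\hat w$, $g_r$, $x_r$ and $w$ all end in the same class of $\C$. Hence $w\sqsubseteq\hat w$ in $\C$. Since $L$ is closed in $\C$, we get $w\in L$.
\end{proof}

Call a set of skeletons \emph{safe} if the set $X$ of the words having these skeletons satisfies $\cl(X)\subseteq L$. Subsets of safe sets are safe.

\begin{lemma}\label{l:color}
For $k\geq1$, $\wn(L)\le k$ iff the skeletons can be partitioned into at most $k$ safe sets.
\end{lemma}

\begin{proof}
The closures given by such a partition are Wheeler languages with union $L$. Conversely, let $L=W_1\cup\dots\cup W_k$, with all $W_i$ over a frame $\D$ that refines $\C$. Assign each skeleton to a language $W_i$ containing its generic word, and apply Lemma~\ref{l:main}.
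\end{proof}

The graph $P$, the frame $\C'$ and the list of skeletons can be built in exponential time. The words with a given skeleton are recognized by the subgraph of $P$ formed by its components and bridges. A product with $\C'$ gives the transitions and final classes that these words use. A product with $\A$ then tests whether a set of skeletons is safe. Guessing the partition in Lemma~\ref{l:color} therefore decides $\wn(L)\le k$ in nondeterministic exponential time.

\subsection{Lower bounds}

For a nonempty set $T\subseteq\{0,1\}^\nu$, let $\mathsf{cov}(T)$ be the least number of subcubes whose union is $T$. Write the $i$-th bit of a vector with one of two letters $\mathtt0_i,\mathtt1_i$. Take further letters $\lc_1,\dots,\lc_\nu$, larger than all of these, and define
\[
L_T=\bigcup_{x\in T}x_1\lc_1^*\,x_2\lc_2^*\cdots x_\nu\lc_\nu^* .
\]
If a DFA with $s$ states recognizes $T$, then a DFA with $\Oh(\nu s)$ states recognizes $L_T$.

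\begin{lemma}\label{l:cubes}
$\wn(L_T)=\mathsf{cov}(T)$.
\end{lemma}

\begin{proof}
The language of a subcube is local, so $\wn(L_T)\le\mathsf{cov}(T)$. Conversely, let $L_T=W_1\cup\dots\cup W_k$ over a common frame. For $x\in\{0,1\}^\nu$ put $w_x=x_1\lc_1^N\cdots x_\nu\lc_\nu^N$. The prefix ending with $\lc_i^N$ is below $\om\lc_i$. By Lemma~\ref{l:tail}, for large $N$ its class does not depend on $x$. So the transitions used by the $i$-th block depend only on $x_i$, and the final class is the same for all $x$. Hence each set $\{x:w_x\in W_j\}$ is a subcube or is empty. The union of these sets is $T$.
\end{proof}

Taking for $T$ the vectors of even parity gives a DFA with $\Oh(\nu)$ states and Wheeler number $2^{\nu-1}$. For the hardness result we use a succinct version of the reductions from set cover to DNF minimization of Gimpel~\cite{Gimpel} and Allender \emph{et al.}~\cite{AHMPS}.

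\begin{lemma}\label{l:nexp}
Given a DFA for a set $T\subseteq\{0,1\}^\nu$ and $k$ in binary, it is NEXPTIME-hard to decide whether $\mathsf{cov}(T)\le k$.
\end{lemma}

\begin{proof}
There are a fixed finite set of tiles and fixed relations $R_1,R_2$ on it for which the following problem is NEXPTIME-complete~\cite[Section~6.1]{BGG}. The input is a list of tiles $\tau_0,\dots,\tau_{r-1}$. The cells are the elements of the torus $\mathbb Z_{2^r}^2$, and each cell $z$ has arcs to $z+(1,0)$ and $z+(0,1)$, with relations $R_1$ and $R_2$ respectively. We must assign a tile to each cell so that cell $(i,0)$ receives $\tau_i$ for $i<r$, and the tiles at the tail and head of every arc satisfy its relation. Call a tile \emph{permitted} at a cell if it respects the first requirement.

\emph{Set cover.} The \emph{elements} are the cells and the pairs $(\alpha,\tau')$ of an arc and a tile. For each tile $\tau$ permitted at $z$, let $S(z,\tau)$ consist of:
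\begin{itemize}
\item the cell $z$;
\item the pairs $(\alpha,\tau')$ such that $\alpha$ leaves $z$ and $\tau'\ne\tau$;
\item the pairs $(\alpha,\tau')$ such that $\alpha$ enters $z$ and $(\tau',\tau)$ satisfies the relation of $\alpha$.
\end{itemize}
A cover by $4^r$ sets has exactly one set per cell. It covers all pairs of an arc iff the two chosen tiles satisfy the relation of that arc. So such a cover exists iff a tiling exists.

\emph{Vectors.} The \emph{kind} of an arc is its direction together with the parity of its tail's coordinate in that direction. The four arcs at a cell have four different kinds. A vector has five address fields, one for cells and one for each kind of arc, and one flag bit for each pair of a kind and a tile. An address is a cell, with each of its $2r$ bits written as $01$ or $10$, and an arc is addressed by its tail. The vector of an element contains its address in the appropriate field. For a pair $(\alpha,\tau')$ it also has the flag of $\tau'$ and the kind of $\alpha$. All other bits are zero. Let $T_1$ be the set of these vectors.

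Call a field \emph{complete} if none of its bit pairs is $00$. Let $T_2\supseteq T_1$ be the set of vectors that have no address pair $11$ and satisfy the following condition. If the cell field is complete and holds $z$, then every complete arc field holds the arc of that kind incident to $z$, and the flags that are set all occur in $S(z,\tau)$ for a single permitted tile $\tau$.

The vectors that are coordinatewise at most the OR of $S(z,\tau)$ form a subcube of $T_2$. Conversely, a subcube of $T_2$ contains the OR of the element vectors in it. So it contains at most one cell, and if it contains $z$, its elements all belong to one set $S(z,\tau)$. Hence a tiling exists iff $T_1$ can be covered by $4^r$ subcubes contained in $T_2$.

Order the bits by interleaving the five fields, one coordinate at a time and least significant bits first, with the flags last. Equality and successor of addresses can then be checked with constant memory. The permitted tiles require only remembering the first coordinate if it is less than $r$, and whether the second is zero. Thus $T_1$ and $T_2$ have DFAs of polynomial size, constructible in polynomial time.

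\emph{Forcing the remaining points.} Let $\Delta=T_2\setminus T_1$. Let $T$ consist of the vectors $x11$ for $x\in T_2$, the vectors $x10$ for $x\in\Delta$ of even parity, and the vectors $x01$ for $x\in\Delta$ of odd parity. This set also has a DFA of polynomial size.

A subcube of $T$ containing $x10$ is contained in $\{x10,x11\}$, since flipping any other bit leaves $T$. The same holds for $x01$. So these points need $|\Delta|$ subcubes of their own. Those subcubes can also cover all $x11$ with $x\in\Delta$, but none with $x\in T_1$. Every other subcube of $T$ lies in $T_2\times\{11\}$. Hence $\mathsf{cov}(T)\le|\Delta|+4^r$ iff a tiling exists. Finally, $|\Delta|$ is computed by counting paths in a DFA.
\end{proof}

Small values of $k$ are also hard. Given a graph, use a letter $\lc_f$ for each edge $f$, and smaller letters $\#_{v,i}$ for each vertex $v$. If $f_1,\dots,f_j$ are the edges at $v$, let
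\[
L_v=\#_{v,0}\,\lc_{f_1}^*\,\#_{v,1}\cdots\lc_{f_j}^*\,\#_{v,j}.
\]
The union $L$ of all $L_v$ has a DFA with linearly many states. The union over an independent set is local, so $\wn(L)$ is at most the chromatic number.

Conversely, given a decomposition of $L$ over a frame, color $v$ by a member containing the word of $L_v$ with all exponents equal to a large $N$. Suppose that the endpoints $v,v'$ of an edge $f$ get the same color. By Lemma~\ref{l:tail}, their words are in the same class after $\lc_f^N$. Switching from one word to the other at that point gives a word of the same member that begins with a marker of $v$ and ends with a marker of $v'$. No such word is in $L$. So $\wn(L)$ equals the chromatic number. Together with Lemmas~\ref{l:color}, \ref{l:cubes} and~\ref{l:nexp}, this proves our last result.

\begin{theorem}\label{t:number}
Let $L$ be recognized by a DFA with $n$ states. If $\wn(L)$ is finite, then it is at most $(\sigma+1)^{n^{\Oh(1)}}$, and it is attained by Wheeler automata with $(\sigma+1)^{n^{\Oh(1)}}$ states each. There are languages whose Wheeler number is finite and $2^{\Omega(n)}$. Deciding whether $\wn(L)\le k$ is NEXPTIME-complete for $k$ in binary, and NP-hard for every fixed $k\ge3$.\qed
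\end{theorem}

\end{document}
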